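\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand\red{\twoheadrightarrow}
\newcommand\conv{=_\beta}
\newcommand\pr{\rightrightarrows}
\newcommand\bpr{\Rrightarrow}
\newcommand\I{\mathsf I}
\newcommand\T{\mathsf T}
\newcommand\F{\mathsf F}
\newcommand\BT{\mathrm{BT}}
\newcommand\dom{\mathrm{dom}}
\newcommand\ola{\overline a}
\newcommand\calA{\mathcal A}
\newcommand\calN{\mathcal N}
\newcommand\calW{\mathcal W}

\title{The Lambda Term $Y\Omega_3$ Is Not Easy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
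  A closed lambda term is \emph{easy} if it can be consistently
  equated with every closed term. Let $\omega_n = \lambda x.x\cdots x$,
  with $n$ occurrences of $x$ in the body, and let
  $\Omega_n = \omega_n\omega_n$. In 1993, Berarducci and Intrigila
  proved that the fixed point $Y\Omega_3$ can be equated with every
  closed term whose B\"ohm tree does not approximate $\omega_3$.
  Whether $Y\Omega_3$ is easy was left open.

  In this paper we show that it is not. We construct a closed term $M$
  for which already the equation $\Omega_3M = M$ is inconsistent. More
  generally, let $Y$ be any fixed point combinator, let $n \ge 3$, and
  let $U = \omega_n\cdots\omega_n$ consist of $m \ge 2$ copies of
  $\omega_n$. We prove that $YU$ is easy iff $\gcd(m,n-2) > 1$. In
  particular, $Y\Omega_n$ is easy iff $n$ is even. The
  counterexamples are built on greatest lower bounds of terms, and the
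  consistency proofs use a characterisation of divergent terms from
  the ideal completion approach to infinitary lambda calculus.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Jacopini~\cite{jacopini} discovered that the term
$(\lambda x.xx)(\lambda x.xx)$ is \emph{easy}: it can be equated with
an arbitrary closed term without making the lambda calculus
inconsistent. Not all unsolvable terms share this property. Write
$\omega_n$ for $\lambda x.x\cdots x$, with $n$ occurrences of $x$ in
the body, and $\Omega_n$ for $\omega_n\omega_n$. Since $\Omega_3$
reduces to $\Omega_3\omega_3$, the equation $\Omega_3 = \lambda x.x$
entails $\lambda x.x = \omega_3$, which is inconsistent.

The term $Y\Omega_3$, where $Y$ is Turing's fixed point combinator, is
a long-standing test case. The equation $Y\Omega_3 = M$ entails
$\Omega_3M = M$, and the latter interferes with the reduction of
$\Omega_3$ as soon as $M$ becomes equal to $\omega_3$. Berarducci and
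Intrigila~\cite{bi93} showed that $Y\Omega_3 = M$ is consistent if $M$
is a closed normal form, and also if the B\"ohm tree of $M$ does not
approximate $\omega_3$. Unsolvable terms $M$ pose no problem either.
This leaves the terms with one of the three B\"ohm trees
\[
  \lambda x.x\,\bot\,x, \qquad \lambda x.x\,x\,\bot, \qquad
  \lambda x.x\,\bot\,\bot .
\]
For such a term, the new equation may itself fill the holes and turn
$M$ into $\omega_3$. To our knowledge, all progress since then has
consisted of further consistency results (see
Bertini~\cite{bertini}), and the easiness of $Y\Omega_3$ has remained
an open problem.

The difficulty thus lies with partial terms and with the ways in which
they can grow. Bahr~\cite{bahr} developed infinitary lambda calculi
that put this partiality first. Terms are ordered by their information
content, any two terms have a greatest lower bound, and every infinite
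reduction has a limit inferior, in which $\bot$ marks the parts that
never settle. A \emph{strictness signature} selects which kinds of
divergence are recorded as $\bot$. We recall what we need in
Section~\ref{sec:partial}.

In this paper, we show that $Y\Omega_3$ is not
easy. The idea is to define two terms $M$ and $N$ by the same
recursion, with the parameters $\omega_3$ and $\Omega_3$ exchanged.
Both have the B\"ohm tree $\lambda x.x\,\bot\,x$, and the equation
$\Omega_3M = M$ drives them to two different total terms above it. But
it also identifies the two parameters. Concretely, let
$\T = \lambda uv.u$, $\F = \lambda uv.v$, $D = \lambda uv.\T$ and
$C = \lambda v_1\dots v_5.\F$. Take a closed term $R$ with
\[
  R\,p\,q \conv \lambda x.\,x\,\bigl(p\,(R\,q\,p)\,D\,C\,x\bigr)\,x,
  \quad\text{and let}\quad M = R\,\omega_3\,\Omega_3,\quad
  N = R\,\Omega_3\,\omega_3 .
\]
Assume $\Omega_3M = M$. Since $M D \conv \T$, we get
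$N = \lambda x.x\,(M\,D\,C\,x)\,x = \lambda x.x\,C\,x$. Hence
$\omega_3N = \lambda v.\F$, and so
$M = \lambda x.x\,(\F\,C\,x)\,x = \omega_3$. Now
$\Omega_3 = \Omega_3\omega_3 = \Omega_3M = M = \omega_3$, and therefore
$M = N$. We have equated two distinct $\beta\eta$-normal forms.

This argument is an instance of a general construction, which applies
whenever the greatest lower bound of two terms $A$ and $B$ can be
separated from the application $AB$ (Section~\ref{sec:forcing}). We
apply it to the terms $U = \omega_n\cdots\omega_n$ that consist of
$m \ge 2$ copies of $\omega_n$, where $n \ge 3$. If $m$ and $n-2$ are
coprime, then no fixed point of $U$ is easy
(Section~\ref{sec:inconsistency}). In all other cases, $YU$ is easy for
every fixed point combinator $Y$ (Section~\ref{sec:easy}). This half of
the classification uses the fully non-strict limit inferior, which
distinguishes two kinds of divergence that B\"ohm trees conflate.
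Finally, we extend the theorem of Berarducci and Intrigila to the whole
family: the B\"ohm tree of any counterexample lies strictly between
$\bot$ and $\omega_n$ (Section~\ref{sec:location}).
Section~\ref{sec:related} compares our arguments with earlier ones.

\section{Partial Terms and Limits}
\label{sec:partial}

In this section, we fix our notation and collect the facts about
partial terms that we shall use. For the basic theory of the lambda
calculus we refer to Barendregt~\cite{barendregt}.

Terms are taken modulo $\alpha$-equivalence. We write $\to$ for a
$\beta$-step, $\red$ for a finite $\beta$-reduction, and $\conv$ for
$\beta$-conversion. We let $\I = \lambda x.x$, $\T = \lambda uv.u$ and
$\F = \lambda uv.v$. The notation $\lambda^k.Q$ abbreviates
$\lambda v_1\dots v_k.Q$ with fresh variables $v_i$. Powers denote
iterated application, i.e.\ $Q^1 = Q$ and $Q^{j+1} = Q^j\,Q$.

\begin{definition}
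  A \emph{lambda theory} is an equivalence relation on terms that
  contains $\conv$ and is compatible with application and abstraction.
  Given a set of equations $E$, we write $E \vdash M = N$ if the least
  lambda theory containing $E$ equates $M$ and $N$. The set $E$ is
  \emph{inconsistent} if $E \vdash x = y$ for distinct variables $x$
  and $y$. A closed term $X$ is \emph{easy} if the equation $X = M$ is
  consistent for every closed term $M$.
\end{definition}

From now on we fix some $n \ge 3$ and write $\omega$ for
$\omega_n = \lambda x.x^n$. A \emph{tower} is a term $\omega^j$ with
$j \ge 2$; in particular, $\Omega_n = \omega^2$. A tower contains
exactly one redex, and its contraction is the step
\begin{equation}
  \label{eq:tower}
  \omega^j \to \omega^{j+n-2}.
\end{equation}
A \emph{fixed point combinator} is a closed term $Y$ with
$Yf \conv f\,(Yf)$ for a variable $f$. For such a term, the
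Church--Rosser theorem gives:
\begin{equation}
  \label{eq:fpc}
  \text{if } Q \conv Yf, \text{ then } Q \red f\,Q'
  \text{ for some } Q' \conv Yf .
\end{equation}

\emph{Partial terms} are terms that may contain an additional constant
$\bot$. The word `term' on its own always refers to a \emph{total}
term, i.e.\ one without $\bot$. No reduction rule applies to $\bot$.

\begin{definition}
  \label{def:glb}
  The relation $\le$ is the least partial order on partial terms for
  which $\bot$ is least and application and abstraction are monotone.
  The greatest lower bound $A \sqcap B$ is given by
  \begin{gather*}
    x \sqcap x = x, \qquad
    (\lambda x.A') \sqcap (\lambda x.B') = \lambda x.(A' \sqcap B'),\\
    A_1A_2 \sqcap B_1B_2 = (A_1 \sqcap B_1)\,(A_2 \sqcap B_2),
  \end{gather*}
  and $A \sqcap B = \bot$ in all other cases.
\end{definition}

That is, $P \le Q$ iff $Q$ arises from $P$ by filling in some
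occurrences of $\bot$, where variables may be captured. Total terms are
maximal.

\begin{lemma}
  \label{lem:mono}
  If $P \le Q$ and $P \red N$ for a total term $N$, then $Q \red N$.
\end{lemma}
\begin{proof}
  A redex $(\lambda x.P_1)P_2$ in $P$ corresponds to a redex
  $(\lambda x.Q_1)Q_2$ in $Q$ with $P_i \le Q_i$, and then
  $P_1[x:=P_2] \le Q_1[x:=Q_2]$. By induction on the length of the
  reduction, $Q \red N'$ for some $N' \ge N$. Since $N$ is maximal,
  $N' = N$.
\end{proof}

The order $\le$ is one of a family of orders studied by
Bahr~\cite{bahr}. These are indexed by the strictness signatures
$\ola \in \{0,1\}^3$ of Kennaway et al.~\cite{kksv}. The three digits
refer to the body of an abstraction, the function side of an
application and the argument side of an application. The
\emph{$\ola$-depth} of a position counts the edges above it whose digit
is $1$. Thus only the root has $111$-depth $0$, whereas the positions
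of $101$-depth $0$ form the \emph{spine}, which is reached from the
root through function sides alone. Our order $\le$ belongs to the
signature $111$.

For each signature, the ideal completion of the partial terms is a
complete semilattice of possibly infinite partial terms. The
\emph{context} of a reduction step is the greatest lower bound of its
source and target that omits the position of the redex. For $111$, it
is the source with the redex replaced by $\bot$. The
\emph{$\ola$-limit} of an infinite reduction $M_0 \to M_1 \to \cdots$
is the limit inferior of the contexts of its steps.

\begin{definition}
  A term is \emph{$\ola$-fragile} if some infinite reduction starting
  from it has the $\ola$-limit $\bot$. A term is \emph{$\ola$-stable}
  if none of its reducts has a redex at $\ola$-depth $0$.
\end{definition}

\begin{theorem}[{Bahr~\cite[Sections 5.1 and 5.3]{bahr}}]
  \label{thr:bahr}
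  Let $\ola \in \{101,111\}$.
  \begin{enumerate}[(i)]
  \item An infinite reduction has the $\ola$-limit $\bot$ iff
    infinitely many of its steps take place at $\ola$-depth $0$.
  \item A term is $\ola$-fragile iff none of its reducts is
    $\ola$-stable.
  \end{enumerate}
\end{theorem}

\begin{corollary}
  \label{cor:fragile}
  Let $\ola \in \{101,111\}$. Every substitution instance and every
  reduct of an $\ola$-fragile term is $\ola$-fragile. Variables,
  abstractions and normal forms are not $\ola$-fragile.
\end{corollary}
\begin{proof}
  The claim on substitution follows from (i), and the claim on reducts
  from (ii). Variables, abstractions and normal forms are
  $\ola$-stable.
\end{proof}

\begin{example}
  \label{ex:limits}
  The reduction of a tower has the $101$-limit $\bot$. Its $111$-limit,
  however, is the infinite total term $\cdots\omega\,\omega\,\omega$.
  Indeed, towers are not $111$-fragile, because $\omega^j$ is
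  $111$-stable for $j \ge 3$. On the other hand, $Y\I$ is $111$-fragile
  for every fixed point combinator $Y$. By \eqref{eq:fpc}, there are
  terms $Q_i$ with
  $Y\I \red \I\,Q_1 \to Q_1 \red \I\,Q_2 \to Q_2 \red \cdots$, and this
  reduction has infinitely many root steps.
\end{example}

The normal forms for the signature $001$ are the B\"ohm trees. The
finite ones are generated by
$P ::= \bot \mid \lambda x_1\dots x_l.\,y\,P_1\cdots P_k$, where
$k,l \ge 0$. We call such a $P$ an \emph{approximant} of $M$ if
$P \le L$ for some reduct $L$ of $M$. In that case $P$ also lies below
all reducts of $L$, because each redex of $L$ sits at or below a hole
of $P$. The B\"ohm tree $\BT(M)$ is the least upper bound of the
approximants of $M$. Equality of B\"ohm trees is a consistent lambda
theory~\cite[Section~16.4]{barendregt}.

\section{From Lower Bounds to Equations}
\label{sec:forcing}

In this section, we show how a single equation $UM = M$ can be made to
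fill the holes of a partial term in two prescribed ways. The term $U$
is arbitrary.

\begin{definition}
  Two closed partial terms $P$ and $Q$ are \emph{separated} if there is
  a closed term $G$ with $G\,P \red \T$ and $G\,Q \red \F$.
\end{definition}

Our first ingredient is a conditional that chooses between two terms,
but displays their common part before it inspects the condition.

\begin{lemma}
  \label{lem:switch}
  For all closed terms $A$ and $B$, there is a closed term $S$ such
  that
  \begin{enumerate}[(i)]
  \item $S\,\T \red B$ and $S\,\F \red A$, and
  \item for every closed term $Q$, the term $S\,Q$ has a reduct above
    $A \sqcap B$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Let $s$ be a fresh variable. Define $\langle A,B\rangle$ by the same
  recursion as $A \sqcap B$ in Definition~\ref{def:glb}, except that
  the last clause yields $s\,B\,A$ in place of $\bot$. By induction
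  along this recursion, we have $\langle A,B\rangle[s:=\T] \red B$,
  $\langle A,B\rangle[s:=\F] \red A$ and
  $A \sqcap B \le \langle A,B\rangle[s:=Q]$. Hence
  $S = \lambda s.\langle A,B\rangle$ has the required properties.
\end{proof}

Because of (ii), a term of the form $S\,Q$ can be tested even while $Q$
diverges. The outcome of the test may then be used to evaluate $Q$
itself. We let two terms test each other in this way.

\begin{theorem}
  \label{thr:forcing}
  Let $A$, $B$ and $U$ be closed terms such that $A \sqcap B$ and
  $A\,B$ are separated. Then there are closed terms $M$ and $N$ such
  that
  \begin{enumerate}[(i)]
  \item $\{U M = M\} \vdash N = B$ and $\{U M = M\} \vdash M = A$, and
  \item $\{U = A\} \vdash M = N$.
  \end{enumerate}
\end{theorem}
\begin{proof}
  Let $G$ be closed with $G\,(A \sqcap B) \red \T$ and
  $G\,(A\,B) \red \F$, and let $S$ be given by Lemma~\ref{lem:switch}.
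  By the fixed point theorem, there is a closed term $R$ with
  \[
    R\,p\,q \conv S\,\bigl(G\,(p\,(R\,q\,p))\bigr).
  \]
  Let $M = R\,A\,U$ and $N = R\,U\,A$. Then (ii) is immediate, and we
  have
  \[
    M \conv S\,(G\,(A\,N)) \qquad\text{and}\qquad
    N \conv S\,(G\,(U M)).
  \]
  By Lemma~\ref{lem:switch}~(ii), $M$ is convertible to a term above
  $A \sqcap B$. So $G\,M \conv \T$ by Lemma~\ref{lem:mono}. Assuming
  $UM = M$, we first obtain
  \[
    N = S\,(G\,M) = S\,\T = B ,
  \]
  and from this
  \[
    M = S\,(G\,(A\,B)) = S\,\F = A . \qedhere
  \]
\end{proof}

\begin{corollary}
  \label{cor:forcing}
  Let $A$, $B$ and $U$ be closed terms such that
  \begin{enumerate}[(a)]
  \item $A \sqcap B$ and $A\,B$ are separated,
  \item the equation $A = B$ is inconsistent, and
  \item $\{U A = A\} \vdash U = A$.
  \end{enumerate}
  Then the equation $UM = M$ is inconsistent for some closed term $M$.
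\end{corollary}
\begin{proof}
  Take $M$ and $N$ from Theorem~\ref{thr:forcing}, and assume $UM = M$.
  Then $M = A$, so that $UA = A$, and thus $U = A$ by (c). Consequently
  $A = M = N = B$, which is inconsistent by (b).
\end{proof}

\section{Inconsistency}
\label{sec:inconsistency}

We now verify the hypotheses of Corollary~\ref{cor:forcing} for
$A = \omega$ and a tower $U$. The first two hypotheses do not involve
$U$.

\begin{lemma}
  \label{lem:B}
  Let $C = \lambda^{3n-4}.\F$ and $B = \lambda x.x\,C\,x\cdots x$, with
  $n-2$ occurrences of $x$ after $C$. Then $\omega \sqcap B$ and
  $\omega\,B$ are separated, and the equation $\omega = B$ is
  inconsistent.
\end{lemma}
\begin{proof}
  We have $\omega \sqcap B = \lambda x.x\,\bot\,x\cdots x$. Moreover,
  \[
    \omega\,B \;\to\; B\,B\,\underbrace{B\cdots B}_{n-2}
    \;\to\; B\,C\,\underbrace{B\cdots B}_{2n-4}
    \;\to\; C\,\underbrace{C\cdots C}_{n-1}\,
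    \underbrace{B\cdots B}_{2n-4}
    \;\red\; \lambda^1.\F ,
  \]
  since the head $C$ receives $3n-5$ arguments. Let
  $D = \lambda^{n-1}.\T$ and $G = \lambda y.y\,D$. Then
  $G\,(\omega \sqcap B) \red D\,\bot\,D\cdots D \red \T$ and
  $G\,(\omega\,B) \red (\lambda^1.\F)\,D \to \F$.

  For the second claim, let $H = \lambda v_1\dots v_{n-1}.v_1$. Since
  $\omega\,H \red H$ and $B\,H \red C$, the equation $\omega = B$
  entails $H = C$. Apply both sides to $\lambda^{2n-1}.x$ followed by
  $3n-3$ copies of $y$. The left-hand side then reduces to $x$, and the
  right-hand side to $y$.
\end{proof}

The third hypothesis is a matter of arithmetic on the exponents of
towers.

\begin{lemma}
  \label{lem:collapse}
  If $m \ge 2$ and $\gcd(m,n-2) = 1$, then
  $\{\omega^m\,\omega = \omega\} \vdash \omega^m = \omega$.
\end{lemma}
\begin{proof}
  Assume $\omega^{m+1} = \omega$. By applying both sides to further
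  copies of $\omega$, we get $\omega^{j+m} = \omega^j$ for all
  $j \ge 1$. Choose $k \ge 0$ such that $m$ divides $1 + k(n-2)$. Using
  \eqref{eq:tower}, we obtain
  $\omega = \omega^{m+1} = \omega^{m+1+k(n-2)} = \omega^m$, where the
  last step holds because $m+1+k(n-2)$ is a positive multiple of $m$.
\end{proof}

\begin{theorem}
  \label{thr:noteasy}
  Let $U = \omega^m$ with $m \ge 2$ and $\gcd(m,n-2) = 1$. Then there
  is a closed term $M$ such that $X = M$ is inconsistent for every term
  $X$ with $UX \conv X$. In particular, $Y\Omega_3$ is not easy for any
  fixed point combinator $Y$.
\end{theorem}
\begin{proof}
  By Corollary~\ref{cor:forcing} and Lemmas~\ref{lem:B} and
  \ref{lem:collapse}, there is a closed term $M$ for which $UM = M$ is
  inconsistent. If $UX \conv X$, then $X = M$ entails
  $UM = UX = X = M$. For the last claim, take $n = 3$, $m = 2$ and
  $X = Y\Omega_3$.
\end{proof}

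\begin{example}
  With $B$ and $G$ as in Lemma~\ref{lem:B}, the term $S$ of
  Lemma~\ref{lem:switch} is $\lambda sx.x\,(s\,C\,x)\,x\cdots x$. The
  terms of Theorem~\ref{thr:forcing} therefore satisfy
  \[
    M \conv \lambda x.x\,(\omega\,N\,D\,C\,x)\,x\cdots x, \qquad
    N \conv \lambda x.x\,(U M\,D\,C\,x)\,x\cdots x .
  \]
  For $n=3$ and $m=2$, this is the counterexample from the
  introduction. The first argument of $x$ in $N$ has the tower $U$ at
  its head and is thus unsolvable. The same goes for the first argument
  of $x$ in $M$, since reducing $\omega\,N$ brings an instance of the
  former to the head. Hence $\BT(M) = \BT(N) = \omega \sqcap B$.
\end{example}

\section{Consistency}
\label{sec:consistency}

In this section, we show that Theorem~\ref{thr:noteasy} is sharp in two
respects. The condition on $m$ and $n$ is necessary
(Section~\ref{sec:easy}), and the B\"ohm tree of $M$ has to be a proper
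approximant of $\omega$ (Section~\ref{sec:location}). Both results are
obtained by assigning values to divergent terms. We first give a
criterion for such an assignment to be consistent
(Section~\ref{sec:valuations}).

\subsection{Valuations}
\label{sec:valuations}

\begin{definition}
  A \emph{valuation} is a partial function $r$ from terms to closed
  terms such that
  \begin{enumerate}[(a)]
  \item $\dom(r)$ contains no variable and no abstraction, and
  \item if $L \in \dom(r)$ and $L'$ is a reduct or a substitution
    instance of $L$, then $L' \in \dom(r)$ and $r(L') = r(L)$.
  \end{enumerate}
  Given a valuation $r$, let $\pr$ be the least relation such that
  $x \pr x$; $\lambda x.L \pr \lambda x.N$ if $L \pr N$;
  $L_1L_2 \pr N_1N_2$ if $L_1 \pr N_1$ and $L_2 \pr N_2$; and
  $L \pr r(L)$ if $L \in \dom(r)$. We write $L \bpr N$ if
  $L \red L' \pr N$ for some $L'$. The valuation is \emph{coherent} if
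  $L \in \dom(r)$ and $L \pr N$ imply $N \bpr r(L)$.
\end{definition}

Thus $\pr$ replaces some disjoint subterms by their values. Coherence
says that doing so inside a term does not prevent that term from
reaching its own value. Both $\pr$ and $\bpr$ are reflexive and
compatible with application and abstraction.

\begin{lemma}[projection]
  \label{lem:proj}
  Let $r$ be a valuation, and let $L \pr N$.
  \begin{enumerate}[(i)]
  \item If $L \red L'$, then there is some $N'$ with $N \red N'$ and
    $L' \pr N'$.
  \item If $L \to L'$ is a root step, then $N = r(L)$, or there is a
    root step $N \to N'$ with $L' \pr N'$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  First note that $L_1 \pr N_1$ and $L_2 \pr N_2$ imply
  $L_1[x:=L_2] \pr N_1[x:=N_2]$. This follows by induction on the
  derivation of $L_1 \pr N_1$. For the last clause we use (b) and the
  fact that values are closed.

  For (ii), let $L = (\lambda x.L_1)L_2$, and assume that $L \pr N$ is
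  not derived by the last clause. By (a), we then have
  $N = (\lambda x.N_1)N_2$ with $L_i \pr N_i$. So we can take
  $N' = N_1[x:=N_2]$.

  For (i), it suffices to treat a single step $L \to L'$. We proceed by
  induction on the derivation of $L \pr N$. If it ends in the last
  clause, then $L' \pr r(L') = N$ by (b). Otherwise, a root step is
  dealt with as in (ii), and any other step by the induction
  hypothesis.
\end{proof}

\begin{theorem}
  \label{thr:valuation}
  If $r$ is a coherent valuation, then the set of equations
  $\{L = r(L) \mid L \in \dom(r)\}$ is consistent.
\end{theorem}
\begin{proof}
  We first show, by induction on $L$, that whenever $L \pr Q_1$ and
  $L \pr Q_2$, there is some $Q$ with $Q_1 \bpr Q$ and $Q_2 \bpr Q$. If
  $L \in \dom(r)$, then $Q = r(L)$ will do, by coherence. Otherwise
  both derivations follow the outermost constructor of $L$, and we
  apply the induction hypothesis to the immediate subterms.

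  Next we show that $\bpr$ has the diamond property. Let
  $L \red L_i \pr N_i$ for $i = 1,2$. By the Church--Rosser theorem,
  $L_1$ and $L_2$ have a common reduct $L_3$. Lemma~\ref{lem:proj}
  yields terms $Q_i$ with $N_i \red Q_i$ and $L_3 \pr Q_i$. By the
  first paragraph, $Q_1 \bpr Q$ and $Q_2 \bpr Q$ for some $Q$. Hence
  $N_1 \bpr Q$ and $N_2 \bpr Q$.

  The equivalence relation generated by $\bpr$ is a lambda theory that
  contains the given equations. By the diamond property, any two terms
  equated by it have a common $\bpr^*$-reduct. By (a), a variable has
  no such reduct other than itself.
\end{proof}

\subsection{Easy Fixed Points}
\label{sec:easy}

Towers and the term $Y\I$ have the same B\"ohm tree, but
Example~\ref{ex:limits} shows that their $111$-limits differ. We
exploit this difference to give them independent values.

\begin{theorem}
  \label{thr:easy}
  Let $U = \omega^m$ with $m \ge 2$ and $\gcd(m,n-2) > 1$. Then $YU$ is
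  easy for every fixed point combinator $Y$.
\end{theorem}
\begin{proof}
  Let $g = \gcd(m,n-2)$, and let $M$ be a closed term. Define
  \[
    r(L) =
    \begin{cases}
      \I & \text{if $L = \omega^j$ and $g$ divides $j$,}\\
      M  & \text{if $L$ is $111$-fragile.}
    \end{cases}
  \]
  As $g \ge 2$, the terms in the first case are towers, and so the two
  cases are disjoint by Example~\ref{ex:limits}. Since $g$ divides
  $n-2$, it follows from \eqref{eq:tower} and
  Corollary~\ref{cor:fragile} that $r$ is a valuation. To show that it
  is coherent, let $L \in \dom(r)$ and $L \pr N$.

  Assume that $L = \omega^j$. The subterms of $L$ in $\dom(r)$ are the
  towers $\omega^i$ such that $i \le j$ and $g$ divides $i$. These are
  nested, so at most one of them is replaced. Thus $N$ is $L$, or $\I$,
  or $\I$ applied to $j-i \ge g$ copies of $\omega$. In the last case
  $N \to \omega^{j-i} \pr \I$. In every case $N \bpr \I$.

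  Assume that $L$ is $111$-fragile. By Theorem~\ref{thr:bahr}, there is
  a reduction $L = L_0 \to L_1 \to \cdots$ with infinitely many root
  steps. Lemma~\ref{lem:proj} yields a reduction
  $N = N_0 \red N_1 \red \cdots$ with $L_i \pr N_i$ for all $i$. In it,
  each root step $L_i \to L_{i+1}$ is matched by a root step unless
  $N_i = r(L_i) = M$. Hence $N \red M$, or else $N$ has a reduction
  with infinitely many root steps. In the latter case $N$ is
  $111$-fragile, and so $N \pr M$. Either way $N \bpr M$.

  By Theorem~\ref{thr:valuation}, the equations of $r$ are consistent.
  They include $U = \I$ and, by Example~\ref{ex:limits}, $Y\I = M$.
  Therefore they entail $YU = M$.
\end{proof}

Theorems~\ref{thr:noteasy} and \ref{thr:easy} together decide easiness
for the fixed points $YU$ of all towers.

\begin{corollary}
  Let $Y$ be a fixed point combinator, $n \ge 3$ and $m \ge 2$. Then
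  $Y(\omega_n^m)$ is easy iff $\gcd(m,n-2) > 1$. In particular,
  $Y\Omega_n$ is easy iff $n$ is even.
\end{corollary}

\subsection{Location of the Counterexamples}
\label{sec:location}

We now turn to an arbitrary tower $U$ and an arbitrary fixed point
combinator $Y$. We treat separately the closed terms whose B\"ohm tree
is not below $\omega$, and the term $\omega$ itself.

\begin{proposition}
  \label{prop:apart}
  If $M$ is closed and $\BT(M) \not\le \omega$, then $YU = M$ is
  consistent.
\end{proposition}
\begin{proof}
  Let $\calA$ be the set of terms that have a closed approximant
  $P \not\le \omega$. Then $M \in \calA$ and $\omega \notin \calA$, and
  $\calA$ is closed under conversion and substitution. Let $\calN$ be
  the largest set of terms such that each $L \in \calN$ reduces to a
  term $W\,L_1$, where $W$ is a tower and $L_1 \in \calN \cup \calA$.
  The terms $Q[f:=U]$ with $Q \conv Yf$ form such a set by
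  \eqref{eq:fpc}. Hence $YU \in \calN$.

  Every reduct of $W\,L_1$ has the form $W'\,L_1'$ with a tower $W'$
  and $L_1 \red L_1'$. So the Church--Rosser theorem shows that the
  reducts of the terms in $\calN$ form a set with the defining property
  of $\calN$. It also shows that $\calN$ contains no abstraction and no
  term with a variable at its head. The substitution instances of the
  terms in $\calN$ have the defining property, too. Therefore
  $r(L) = M$ for $L \in \calN$ defines a valuation. By
  Theorem~\ref{thr:valuation}, it remains to show that $r$ is coherent.
  We need two observations.
  \begin{enumerate}[(1)]
  \item If $W$ is a tower and $W \pr N$, then $N = W$. Indeed, no tower
    lies in $\calN$, because $\omega \notin \calN \cup \calA$. The
    other subterms of $W$ are abstractions or have a variable at their
    head.
  \item If $L \in \calA$ and $L \pr N$, then $N \in \calA$. To see
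    this, let $L \red L'$ and $P \le L'$, where $P \not\le \omega$ is a
    closed approximant. By Lemma~\ref{lem:proj}, $N \red N'$ with
    $L' \pr N'$. Each subterm of $L'$ at a position of $P$ other than a
    hole is an abstraction or has a variable at its head, and is thus
    not replaced. Hence $P \le N'$.
  \end{enumerate}
  Let $\calN'$ be the set of all terms $N$ that do not reduce to $M$
  and satisfy $L \pr N$ for some $L \in \calN$. Take such $N$ and $L$,
  and let $L \red W\,L_1$ as in the definition of $\calN$. By
  Lemma~\ref{lem:proj}, $N \red N'$ with $W\,L_1 \pr N'$. Since
  $N' \neq M$, observation (1) gives $N' = W\,N_1$ with $L_1 \pr N_1$.
  If $L_1 \in \calA$, then $N_1 \in \calA$ by (2). If $L_1 \in \calN$,
  then either $N_1 \in \calN'$, or $N_1 \red M$ and so
  $N_1 \in \calA$. Thus $\calN'$ has the defining property of $\calN$,
  which means that $\calN' \subseteq \calN$. Consequently,
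  $L \in \calN$ and $L \pr N$ imply $N \red M$ or $N \in \calN$, and in
  both cases $N \bpr M$.
\end{proof}

To equate $YU$ with $\omega$, we give the value $\omega$ to all terms
that unfold into applications of copies of $\omega$. Let $\calW$ be the
largest set of terms such that each $L \in \calW$ reduces to $\omega$
or to an application $L_1L_2$ with $L_1,L_2 \in \calW$. This set
contains $\omega$, and it is closed under application and substitution.
Here the relevant strictness signature is $101$.

\begin{lemma}
  \label{lem:W}
  If $L_1,L_2 \in \calW$, then $L_1L_2$ is $101$-fragile. Moreover,
  $\calW$ is closed under reduction.
\end{lemma}
\begin{proof}
  Consider a term $L_1L_2\,Q_1\cdots Q_k$ with $L_1,L_2 \in \calW$. If
  $L_1 \red \omega$, then this term reduces to
  $L_2^{n-1}L_2\,Q_1\cdots Q_k$ by a reduction with a step on the
  spine. Otherwise it reduces to $L_3L_4\,L_2\,Q_1\cdots Q_k$ with
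  $L_3,L_4 \in \calW$. The result has the same form in both cases, and
  in the second case $k$ has increased. We repeat this indefinitely,
  starting from $L_1L_2$. Either the first case occurs infinitely
  often, or the length of the spine is unbounded. As only steps on the
  spine can change that length, there are infinitely many such steps
  either way. So $L_1L_2$ is $101$-fragile by Theorem~\ref{thr:bahr}.

  Now let $L \in \calW$ and $L \red L'$. If $L \red \omega$, then
  $L' \red \omega$. Otherwise $L \red L_1L_2$ with
  $L_1,L_2 \in \calW$. We may assume that $L_1$ does not reduce to
  $\omega$, since otherwise we can continue the reduction to
  $L_2^{n-1}L_2$, and $L_2^{n-1}$ is $101$-fragile. Then $L_1$ reduces
  to a $101$-fragile term. By Corollary~\ref{cor:fragile} and the
  Church--Rosser theorem, $L_1$ never reduces to an abstraction. A
  common reduct of $L'$ and $L_1L_2$ therefore has the form $L_1'L_2'$
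  with $L_i \red L_i'$. Hence the reducts of the terms in $\calW$ form
  a set with the defining property of $\calW$.
\end{proof}

\begin{proposition}
  \label{prop:omega}
  The equation $YU = \omega$ is consistent.
\end{proposition}
\begin{proof}
  Let $r(L) = \omega$ for all $101$-fragile terms $L \in \calW$. This
  is a valuation by Corollary~\ref{cor:fragile} and Lemma~\ref{lem:W}.
  By the same lemma, each term in $\calW$ reduces to $\omega$ or lies
  in $\dom(r)$. Since $U \in \calW$, it follows from \eqref{eq:fpc}
  that $YU \in \calW$. So the equations of $r$ entail $YU = \omega$.

  By Theorem~\ref{thr:valuation}, it suffices to prove coherence. For
  this it is enough to show that $L \in \calW$ and $L \pr N$ imply
  $N \in \calW$. If $L \red \omega$, then Lemma~\ref{lem:proj} gives
  $N \red \omega$, because no subterm of $\omega$ lies in $\dom(r)$. If
  $L \red L_1L_2$ with $L_1,L_2 \in \calW$, then the same lemma shows
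  that $N$ reduces to $\omega$ or to some $N_1N_2$ with $L_i \pr N_i$.
  Thus the terms $N$ in question form a set with the defining property
  of $\calW$.
\end{proof}

\begin{theorem}
  \label{thr:location}
  Let $Y$ be a fixed point combinator, $U$ a tower and $M$ a closed
  term. If $YU = M$ is inconsistent, then $\bot < \BT(M) < \omega$.
\end{theorem}
\begin{proof}
  By Proposition~\ref{prop:apart}, $\BT(M) \le \omega$. If
  $\BT(M) = \omega$, then $M \red \omega$, which is excluded by
  Proposition~\ref{prop:omega}. Finally, $\BT(YU) = \bot$, since $YU$
  reduces to a term with a tower at its head. So if $\BT(M) = \bot$,
  then $YU = M$ holds in the theory of B\"ohm trees, which is
  consistent.
\end{proof}

In particular, each of the non-easy terms $YU$ from
Theorem~\ref{thr:noteasy} can be equated with every closed term whose
B\"ohm tree is total. Only partial terms reveal that it is not easy.

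\section{Related Work}
\label{sec:related}

Easy terms originate with Jacopini~\cite{jacopini} and were studied
systematically by Jacopini and Venturini Zilli~\cite{jvz}.
Kuper~\cite{kuper} later gave a general account of Jacopini's proof
technique. The work closest to ours is that of Berarducci and
Intrigila~\cite{bi93}. Besides their results on $Y\Omega_3$, they gave
examples of terms that can be equated with every closed normal form and
yet are not easy. Theorem~\ref{thr:noteasy} shows that $Y\Omega_3$ is
itself such a term. For Turing's combinator and $U = \Omega_3$,
Theorem~\ref{thr:location} follows from their work; we have only
extended it to all fixed point combinators and all towers. Further
positive results on $Y\Omega_3$ can be found in Bertini's
thesis~\cite{bertini}.

We do not determine exactly which terms can be equated with
$Y\Omega_3$. Our counterexample has the B\"ohm tree
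$\lambda x.x\,\bot\,x$, and the proof of Lemma~\ref{lem:B} uses the
fact that the hole is the first argument. We do not know whether there
is a counterexample with the B\"ohm tree $\lambda x.x\,x\,\bot$.

The proof of Theorem~\ref{thr:forcing} derives an equation by unfolding
a recursive definition, and Corollary~\ref{cor:forcing} then uses that
equation to change a parameter of the same definition. Arguments of
this shape were used by Plotkin, Simpson and Selinger to show that
certain Mal'cev operators are inconsistent with the lambda calculus
(see Selinger~\cite{selinger}). Our construction combines this pattern
with the exchange of two parameters and with the conditional of
Lemma~\ref{lem:switch}.

Proving consistency by adding a confluent set of rules for divergent
terms is the method of Berarducci and Intrigila~\cite{bi93} and of
Berarducci~\cite{berarducci}. The $111$-fragile terms are Berarducci's
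\emph{mute} terms, and he showed that all of them can be equated
simultaneously with any one closed term. The valuation in the proof of
Theorem~\ref{thr:easy} adds a second, independent value for towers.

Strictness signatures were introduced by Kennaway et al.~\cite{kksv}
for calculi based on metric completion. In those calculi a reduction
with infinitely many steps at depth $0$ is not strongly convergent, and
such terms are sent to $\bot$ by separate rules. Bahr~\cite{bahr}
instead obtains $\bot$ as a limit inferior in a
semilattice of partial terms. From that work we have taken the
definitions of the orders, limits and fragile terms, and
Theorem~\ref{thr:bahr}. It does not consider questions of consistency.

\begin{thebibliography}{10}

\bibitem{bahr}
P.~Bahr.
\newblock Strict ideal completions of the lambda calculus.
\newblock Technical report, arXiv, May 2018. Short version in
  \emph{FSCD 2018}.

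\bibitem{barendregt}
H.~P. Barendregt.
\newblock \emph{The Lambda Calculus: Its Syntax and Semantics}.
\newblock North-Holland, revised edition, 1984.

\bibitem{berarducci}
A.~Berarducci.
\newblock Infinite $\lambda$-calculus and non-sensible models.
\newblock In \emph{Logic and Algebra}, pages 339--377. Marcel Dekker,
  1996.

\bibitem{bi93}
A.~Berarducci and B.~Intrigila.
\newblock Some new results on easy lambda-terms.
\newblock \emph{Theoretical Computer Science}, 121:71--88, 1993.

\bibitem{bertini}
Y.~Bertini.
\newblock \emph{La notion d'ind\'efini en lambda-calcul}.
\newblock PhD thesis, Universit\'e de Savoie, 2005.

\bibitem{jacopini}
G.~Jacopini.
\newblock A condition for identifying two elements of whatever model of
  combinatory logic.
\newblock In \emph{$\lambda$-Calculus and Computer Science Theory},
  LNCS 37, pages 213--219. Springer, 1975.

\bibitem{jvz}
G.~Jacopini and M.~Venturini Zilli.
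\newblock Easy terms in the lambda calculus.
\newblock \emph{Fundamenta Informaticae}, 8(2):225--233, 1985.

\bibitem{kksv}
J.~R. Kennaway, J.~W. Klop, M.~R. Sleep, and F.-J. de~Vries.
\newblock Infinitary lambda calculus.
\newblock \emph{Theoretical Computer Science}, 175(1):93--125, 1997.

\bibitem{kuper}
J.~Kuper.
\newblock On the Jacopini technique.
\newblock \emph{Information and Computation}, 138(2):101--123, 1997.

\bibitem{selinger}
P.~Selinger.
\newblock Order-incompleteness and finite lambda reduction models.
\newblock \emph{Theoretical Computer Science}, 309:43--63, 2003.

\end{thebibliography}

\end{document}
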